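\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\Ind}{\#\mathsf{Ind}}
\newcommand{\Mplus}{\#\mathcal{M}^{+}}
\newcommand{\W}[1]{\mathsf{W}[#1]}

\title{Optimal Exponents for Counting Induced Hypergraph Motifs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hypergraph motif $\hh$ of order $k$ prescribes which regions of the Venn diagram of $k$ hyperedges are non-empty. An occurrence is \emph{induced} if its union contains no further hyperedge. We determine the optimal exponent for counting induced occurrences of every motif of every order, with the rank of the host as a parameter. It equals the fractional edge cover number $\rho^*(\hh)$. The lower bound holds under either the $k$-Orthogonal Vectors Hypothesis or a weak form of the Hyperclique Hypothesis. For the $26$ motifs of Lee, Ko, and Shin, the exponents are $1$, $3/2$, $2$ and $3$.

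We also show that merely \emph{detecting} an induced copy of a hypergraph $H$ is as hard as detecting a clique of size $\lfloor\rho^*(H)\rfloor$, up to a factor $4$ in the exponent. This strengthens the dichotomy for counting induced subhypergraphs of Bressan, Brinkmann, Dell, Roth, and Wellnitz (SODA 2026). Our version covers decision and approximate counting, does not use ETH, and is tight up to a constant factor in the exponent under the Clique Hypothesis.

Finally, we drop the rank parameter. Counting trimmed copies of any $k$-vertex pattern with an edge is equivalent to counting orthogonal $k$-tuples. For hereditary classes of motifs, the VC dimension separates the $\#\W1$-easy cases from the $\#\W2$-equivalent ones.
\end{abstract}

\section{Introduction}

Small patterns are a standard tool for describing large networks~\cite{Milo}. For hypergraphs, Lee, Ko, and Shin~\cite{LKS} proposed to describe a set of $k$ hyperedges by recording which of the $2^k-1$ regions of its Venn diagram are non-empty. Such a record is a \emph{hypergraph motif}. Krishnakumar and Roth~\cite{KR} studied the complexity of counting motifs, taking the rank of the host as a parameter. For $k=3$ they gave a near-quadratic algorithm for every motif and a conditional characterisation of the near-linear cases. For general $k$ they gave a partial classification.

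In this definition of an occurrence, all other hyperedges of the host are ignored. In graphs, motifs are commonly counted as \emph{induced} subgraphs. Bressan, Brinkmann, Dell, Roth, and Wellnitz~\cite{BBDRW} studied this notion for hypergraphs. Assuming the Exponential Time Hypothesis (ETH), they showed that counting induced copies of patterns from a class is fixed-parameter tractable exactly when the class has bounded fractional edge cover number. They also discuss \emph{trimmed} copies, whose induced form is counted by Bressan, Clemente, and Fumagalli~\cite{BCF}.

\paragraph*{Complexity Theoretic Challenges}
These results leave three issues open. First, they do not identify the optimal exponent once it exceeds one. Second, their lower bounds use ETH or the Hyperclique Hypothesis. Refutations of both have since been announced; see~\cite{Gaspers} for the former and~\cite{Fischer,ALPPW,CIMY} for the latter. Third, the rank parameter in~\cite{KR} excludes hosts with large hyperedges. We settle the first two issues for induced motifs and make progress on the third.

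\subsection{Our Results}

\paragraph*{Induced motifs}
Let $\Ind(\hh\to G)$ be the number of sets $A$ of $k$ edges of $G$ that satisfy $\hh$ and whose union contains no edge outside $A$. All hypergraphs satisfying $\hh$ have the same fractional edge cover number, which we denote by $\rho^*(\hh)$. We write $\|G\|$ for the sum of the edge sizes of $G$. The hypotheses used below are stated in Section~\ref{sec:hyp}.

\begin{theorem}[Main Theorem, Upper Bound]\label{thm:upper}
For every motif $\hh$, the number $\Ind(\hh\to G)$ can be computed in time $f(\rank(G))\cdot\tilde O(\|G\|^{\rho^*(\hh)})$ for a computable function $f$.
\end{theorem}

\begin{theorem}[Main Theorem, Lower Bound]\label{thm:lower}
Let $\hh$ be a motif and let $1\le\gamma<\rho^*(\hh)$. Suppose that $\Ind(\hh\to G)$ can be computed in time $f(\rank(G))\cdot\|G\|^{\gamma}$ for some function $f$. Then both the $k$-OV Hypothesis and the Weak Hyperclique Hypothesis fail.
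\end{theorem}

The upper bound is a direct application of worst-case optimal join algorithms. The new statement is that it cannot be improved for any motif.

\begin{corollary}\label{cor:table}
Under either hypothesis, the optimal exponents for the $26$ Venn diagrams, numbered as in~\cite{KR}, are as follows.
\begin{center}
\begin{tabular}{c|l}
Exponent & Venn diagrams\\ \hline
$1$ & $\VV_{15},\VV_{16},\VV_{20},\VV_{23},\VV_{24}$\\
$3/2$ & $\VV_{4},\VV_{10}$\\
$3$ & $\VV_{1},\VV_{5},\VV_{7},\VV_{12},\VV_{13},\VV_{14}$\\
$2$ & the remaining thirteen
\end{tabular}
\end{center}
\end{corollary}

Thus the near-quadratic algorithm of~\cite{KR} has no induced analogue for six diagrams. Seven diagrams that can be counted in near-linear time in~\cite{KR} need quadratic time in the induced setting.

\paragraph*{Individual patterns}
For a hypergraph $H$, let $\mathsf{e}(H)$ be the infimum of all $\gamma\ge1$ such that an induced copy of $H$ can be detected in time $O(\|G\|^\gamma)$. Let $\kappa_h(\ell)$ be the infimum of all $\gamma$ such that an $\ell$-hyperclique in an $h$-uniform hypergraph on $n$ vertices can be detected in time $O(n^\gamma)$.

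\begin{theorem}\label{thm:patterns}
\leavevmode
\begin{enumerate}
\item Every hypergraph $H$ with at least four vertices and $\rho^*(H)\ge2$ satisfies
\[\tfrac14\,\kappa_2\big(\lfloor\rho^*(H)\rfloor\big)\ \le\ \mathsf{e}(H)\ \le\ \rho^*(H).\]
\item Assume the Weak Hyperclique Hypothesis. For every motif $\hh$ and every $\varepsilon>0$ there is a $t$ such that $\mathsf{e}(H)\ge(1-\varepsilon)\rho^*(H)$ whenever $H$ satisfies $\hh$ and all its non-empty regions have at least $t$ vertices.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $\mathcal H$ be a recursively enumerable class of hypergraphs. If $\rho^*$ is bounded on $\mathcal H$, then counting induced copies of $H\in\mathcal H$ is fixed-parameter tractable in $|H|$. Otherwise detecting them is $\W1$-hard and counting them is $\#\W1$-hard. Under the Clique Hypothesis, the optimal exponent is $\Theta(\rho^*(H))$ for detection, approximate counting and exact counting.
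\end{corollary}

This extends the dichotomy of Chen, Thurley, and Weyer~\cite{CTW} from graphs to hypergraphs. Our hosts may contain edges of size four even when $H$ is a graph. The result therefore does not address exponents for graph hosts, which are studied in~\cite{DV}.

\paragraph*{Unbounded rank}
Let $\Mplus(\hh\to G)$ count the $k$-tuples of distinct edges in which every region required by $\hh$ is non-empty, with no condition on the other regions. After exchanging the roles of vertices and edges, this is the problem of counting trimmed subhypergraphs.

\begin{theorem}\label{thm:trimmed}
Let $k\ge2$ and let $\hh\in\{0,1\}^{2^k-1}$ be non-zero. Computing $\Mplus(\hh\to G)$ is equivalent to $\#k\text{-}\mathrm{OV}$. Under the $k$-OV Hypothesis, it cannot be done in time $|E(G)|^{k-\varepsilon}|V(G)|^{O(1)}$ for any $\varepsilon>0$. For every infinite recursively enumerable class of such vectors, the problem parameterised by $k$ is $\#\W2$-equivalent.
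\end{theorem}

Our last result concerns the original, non-induced count $\#\mathcal M(\hh\to G)$ of~\cite{LKS,KR}, parameterised by $k$ alone.

\begin{theorem}\label{thm:vc}
Let $\mathfrak C$ be a recursively enumerable class of motifs. If $\mathfrak C$ has bounded VC dimension, then counting motifs from $\mathfrak C$ reduces to $\#\textsc{Clique}$. If $\mathfrak C$ is hereditary and has unbounded VC dimension, then the problem is $\#\W2$-equivalent.
\end{theorem}

\subsection{Technical Overview}

The lower bounds in~\cite{KR,BBDRW} pass through linear combinations of homomorphism counts. They therefore depend on what is known about individual homomorphism problems, and they do not apply to detection. We use direct reductions instead.

We start from the instances that make the fractional edge cover bound tight~\cite{AGM}. There, a fractional independent set determines how many values each vertex of the pattern may take; Marx~\cite{Marx} uses the same idea for hardness. These hosts have about $\|G\|^{\rho^*}$ candidate occurrences. We then add further edges, called \emph{blockers}. A candidate is induced exactly when it contains no blocker, so blockers can express the constraints of a hard problem.

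It remains to exclude unintended occurrences. For motifs, we put a marker in each region and show that an induced occurrence containing all markers is an intended one. For detection, we cannot subtract unwanted copies. We use the observation that a hypergraph cannot have both a pair of vertices lying in all possible edges of size four and a pair lying in none. One of these two behaviours can thus be used to forbid pairs of host vertices.

\subsection{Conclusion and Future Work}

For induced motifs, the fractional edge cover number is the exact exponent. For individual induced patterns, it gives the exponent up to a constant factor. All of these lower bounds are conditional.

We do not determine the exact exponents of the non-induced problem in~\cite{KR}, because blockers have no effect there. At unbounded rank, we also leave open which classes of bounded VC dimension are fixed-parameter tractable.

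\subsection{Organisation of the paper}

Section~\ref{sec:prelim} fixes notation and hypotheses. Section~\ref{sec:blockers} contains the reduction for motifs, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:patterns} treats individual patterns, and Section~\ref{sec:unbounded} treats hosts of unbounded rank.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergraphs}

Edges are distinct non-empty sets, and hypergraphs have no isolated vertices. The \emph{rank} is the largest size of an edge. For $X\subseteq V(G)$, let $G\langle X\rangle$ consist of $X$ and all edges of $G$ contained in $X$. We call $X$ an \emph{induced copy} of $H$ if $G\langle X\rangle\cong H$.

A \emph{fractional independent set} of $H$ is a map $\alpha:V(H)\to[0,1]$ with $\alpha(e):=\sum_{v\in e}\alpha(v)\le1$ for every edge $e$. By linear programming duality, the fractional edge cover number $\rho^*(H)$ is the maximum of $\alpha(V(H))$. The maximum is attained by a rational $\alpha$, and $\rho^*(H)\ge1$.

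For a tuple $(e_1,\dots,e_k)$ and $\emptyset\ne J\subseteq[k]$, the \emph{region} $J$ is the set of vertices $u$ with $\{i:u\in e_i\}=J$. A vector $\hh\in\{0,1\}^{2^k-1}$ is indexed by these sets $J$, and $\supp(\hh)=\{J:\hh_J=1\}$. A set of $k$ edges \emph{satisfies} $\hh$ if, in some ordering, its non-empty regions are exactly those in $\supp(\hh)$. We call $\hh$ a \emph{motif} of order $k$ if some hypergraph satisfies it. The number of sets of $k$ edges of $G$ that satisfy $\hh$ is $\#\mathcal M(\hh\to G)$.

Let $H_\hh$ have vertex set $\supp(\hh)$ and edges $\{J\in\supp(\hh):i\in J\}$ for $i\in[k]$. For a motif, these $k$ edges are non-empty and distinct. Every hypergraph satisfying $\hh$ arises from $H_\hh$ by replacing each vertex with a non-empty set of twins. This does not change $\rho^*$, so we set $\rho^*(\hh)=\rho^*(H_\hh)$.

\subsection{Parameterised and Fine-grained Complexity Theory}\label{sec:hyp}

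We use the classes $\#\W1$ and $\#\W2$ of Flum and Grohe~\cite{FG}, with parameterised Turing reductions. The notation $\tilde O$ hides polylogarithmic factors.

An instance of $k$-OV consists of $k$ lists, each of at most $n$ subsets of a set $U$ of size $d$. The number $d$ is the \emph{dimension}. The question is whether one can choose a set from each list so that the chosen sets have empty intersection. The problem $\#k\text{-}\mathrm{OV}$ asks for the number of such choices. Taking complements turns it into the problem of counting colourful set covers, so it is $\#\W2$-equivalent when parameterised by $k$.

\begin{conj}[$k$-OV Hypothesis; cf.\ \cite{Williams}]
For all $k\ge2$ and $\varepsilon>0$ there is a $c$ such that $k$-OV in dimension $c\log n$ cannot be solved in time $O(n^{k-\varepsilon})$.
\end{conj}

\begin{conj}[Weak Hyperclique Hypothesis]
For every $\varepsilon>0$ there is an $h_0$ such that $\kappa_h(\ell)\ge(1-\varepsilon)\ell$ for all $\ell>h\ge h_0$.
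\end{conj}

\begin{conj}[Clique Hypothesis; cf.\ \cite{LV}]
We have $\kappa_2(\ell)=\Omega(\ell)$.
\end{conj}

The refuted Hyperclique Hypothesis asserted $\kappa_h(\ell)=\ell$ for all $\ell>h\ge3$. The weak form only asks that the relative saving tends to zero as $h$ grows. By the reduction in~\cite{LVW}, it holds if the optimal base of the running time for Max-$h$-SAT tends to $2$. The $k$-OV Hypothesis can no longer be supported by the Strong ETH. To our knowledge, none of the three conjectures has been refuted.

\section{Encoding Constraints by Blockers}\label{sec:blockers}

\begin{definition}
An \emph{avoidance instance} with parameters $(\ell,n,s)$ consists of:
\begin{itemize}
\item pairwise disjoint ground sets $U_1,\dots,U_\ell$;
\item for each $j$, a family $\mathcal L_j$ of at most $n$ subsets of $U_j$, all of the same size, which is between $1$ and $s$;
\item a family $\mathcal B$ of non-empty subsets of $\bigcup_jU_j$ of size at most $s$, called \emph{blockers}.
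\end{itemize}
A \emph{solution} is a tuple $x\in\mathcal L_1\times\dots\times\mathcal L_\ell$ such that $\bigcup_jx_j$ contains no blocker.
\end{definition}

\begin{lemma}\label{lem:avoid}
Let $\hh$ be a motif of order $k$. Let $\alpha$ be an optimal rational fractional independent set of $H_\hh$, let $h$ be a positive integer for which $h\alpha$ is integral, and put $\ell=h\rho^*(\hh)$. Fix $s$. The solutions of an avoidance instance with parameters $(\ell,n,s)$ can be counted in time $\tilde O(n^h+|\mathcal B|)$ with a constant number of queries to $\Ind(\hh\to\star)$. Each queried host has size $O(n^h+|\mathcal B|)$ and rank at most $2^k+hs$.
\end{lemma}

\begin{proof}
Assign to each $j\in[\ell]$ a region $J(j)\in\supp(\hh)$ so that each region $J$ is assigned exactly $h\alpha(J)$ times. Introduce a new vertex $z_J$, the \emph{marker} of $J$, for every $J\in\supp(\hh)$. For $x\in\prod_j\mathcal L_j$ and $i\in[k]$, define
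\[e_i(x)=\{z_J:J\in\supp(\hh),\ i\in J\}\ \cup\bigcup_{j\,:\,i\in J(j)}x_j .\]
We call this a \emph{proper edge of type $i$}. The edges of $G$ are all proper edges and all blockers.

The edge $e_i(x)$ depends on $h\sum_{J\ni i}\alpha(J)\le h$ components of $x$. Hence there are at most $kn^h$ proper edges, and the bounds on size and rank follow. The edges of $H_\hh$ are distinct and non-empty. So proper edges of different types have different, non-empty sets of markers. Blockers contain no markers, so they differ from all proper edges.

Put $A(x)=\{e_1(x),\dots,e_k(x)\}$. In this tuple, $z_J$ lies in region $J$ and $x_j$ lies in region $J(j)$. Thus $A(x)$ satisfies $\hh$. Its union consists of all markers together with $\bigcup_jx_j$, so it determines $x$. The members of each $\mathcal L_j$ have equal size, so the only proper edges inside this union are those of $A(x)$. Consequently, $A(x)$ is an induced occurrence if and only if $x$ is a solution.

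Conversely, let $A$ be an induced occurrence whose union contains every marker. For each $j$, the marker $z_{J(j)}$ lies in an edge of $A$. This edge is proper and has a type $i\in J(j)$, so it contains some $x_j\in\mathcal L_j$. For the resulting tuple $x$, all $k$ edges of $A(x)$ lie inside the union of $A$. Since $A$ is induced and has $k$ edges, we get $A=A(x)$.

The solutions therefore correspond bijectively to the induced occurrences that contain all markers. For a set $S$ of markers, let $G_S$ consist of the edges of $G$ that avoid $S$. The induced occurrences in $G_S$ are exactly the induced occurrences in $G$ that avoid $S$. By inclusion--exclusion, the number of solutions is
\[\sum_S(-1)^{|S|}\,\Ind(\hh\to G_S).\qedhere\]
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\subsection*{Upper bounds}

We use the following theorem of Ngo, Porat, R\'e, and Rudra~\cite{NPRR}. Given one relation of at most $N$ tuples for each edge of $H$, their natural join can be listed in time $f(H)\cdot\tilde O(N^{\rho^*(H)})$, where $f$ is computable.

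\begin{lemma}\label{lem:list}
The induced copies of $H$ in $G$ can be counted in time $f(H)\cdot\tilde O(\|G\|^{\rho^*(H)})$ for a computable $f$.
\end{lemma}

\begin{proof}
For each $e\in E(H)$, take the relation of all orderings of the edges of $G$ of size $|e|$. It has at most $|e|!\cdot|E(G)|$ tuples. List the join. For each resulting map $\varphi:V(H)\to V(G)$, test that $\varphi$ is injective and that
\[\varphi(Y)\in E(G)\iff Y\in E(H)\qquad\text{for all }Y\subseteq V(H).\]
This takes $2^{|V(H)|}$ dictionary look-ups. Each induced copy is the image of exactly $|\mathsf{Aut}(H)|$ maps that pass the test.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The map $A\mapsto\bigcup A$ is a bijection from the induced occurrences of $\hh$ to the induced copies of hypergraphs that satisfy $\hh$. Such a hypergraph has at most $k\cdot\rank(G)$ vertices if it occurs in $G$, and its fractional edge cover number is $\rho^*(\hh)$. Apply Lemma~\ref{lem:list} to each isomorphism type.
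\end{proof}

\subsection*{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $\rho=\rho^*(\hh)>1$. Let $h$ and $\ell=h\rho>h$ be as in Lemma~\ref{lem:avoid}, with $h\ge2$. There are arbitrarily large choices of $h$. For every fixed $s$, the lemma and the assumed algorithm solve avoidance instances with $O(n^h)$ blockers in time
\begin{equation}\label{eq:time}
\tilde O(n^{h\gamma})=\tilde O(n^{(\gamma/\rho)\ell}).
\end{equation}
The parameter $s$ affects only the hidden constant.

\emph{Hypercliques.} Let $F$ be an $h$-uniform hypergraph on $[n]$. Take $U_j=\{j\}\times[n]$, and let $\mathcal L_j$ consist of the singletons of $U_j$. For distinct $j_1,\dots,j_h$, make $\{(j_1,v_1),\dots,(j_h,v_h)\}$ a blocker whenever $\{v_1,\dots,v_h\}\notin E(F)$. This includes the case that two of the $v_i$ coincide. There are $O(n^h)$ blockers, and the solutions are the ordered $\ell$-hypercliques of $F$.

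By~\eqref{eq:time}, we have $\kappa_h(\ell)\le(\gamma/\rho)\ell$ for arbitrarily large $h$. Since $\gamma/\rho<1$ does not depend on $h$, the Weak Hyperclique Hypothesis fails.

\emph{Orthogonal vectors.} Fix one choice of $h$ and $\ell$. Consider an instance of $\ell$-OV on a universe $U$ of size $c\log n$, with $n$ large. Split $U$ into blocks $W_1,\dots,W_q$ of size at most $\lfloor(\log_2n)/\ell\rfloor$, where $q=O(c\ell)$. Represent a set $a$ from the $j$-th list by
\[\{(j,b,a\cap W_b):b\in[q]\},\]
and let $\mathcal L_j$ be the family of these representations. For each $b$ and all $w_1,\dots,w_\ell\subseteq W_b$ with $\bigcap_jw_j\ne\emptyset$, add the blocker $\{(j,b,w_j):j\in[\ell]\}$.

There are at most $qn$ blockers. A tuple is a solution exactly when the represented sets have empty intersection. We can take $s=\max\{q,\ell\}$, which is constant for fixed $c$. By~\eqref{eq:time}, $\ell$-OV in dimension $c\log n$ can be solved in time $\tilde O(n^{(\gamma/\rho)\ell})$ for every $c$. So the $k$-OV Hypothesis fails.
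\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
Let $p$ be the number of edges with a non-empty private region. Each of these edges has weight $1$ in every fractional edge cover.
\begin{itemize}
\item If $p\ge2$, these edges cover all regions, so $\rho^*=p$.
\item If $p=1$, only the region shared exclusively by the other two edges can remain uncovered. Then $\rho^*=2$ if that region is non-empty, and $\rho^*=1$ otherwise.
\item If $p=0$, then $\rho^*=3/2$ when all three regions $J$ with $|J|=2$ are non-empty. Otherwise one edge covers everything and $\rho^*=1$.
\end{itemize}
Applying this rule to the diagrams in~\cite{KR} gives the table.
\end{proof}

\section{Detecting Individual Patterns}\label{sec:patterns}

An \emph{$(h,\ell)$-system} in $H$ consists of a rational fractional independent set $\alpha$ and disjoint sets $B_1,\dots,B_\ell\subseteq V(H)$ with $\alpha(B_j)>1/h$ for all $j$.

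\begin{lemma}\label{lem:pattern}
Let $H$ have at least four vertices and an $(h,\ell)$-system with $\ell\ge h\ge2$. Given an $h$-uniform hypergraph $F$ on $n$ vertices, one can construct a hypergraph $G$ with the following properties, where $f$ is computable.
\begin{enumerate}
\item We have $\|G\|\le f(H)\cdot n^{\max\{h,4\}}$, and the construction takes near-linear time in this bound.
\item The number of induced copies of $H$ in $G$ is $\ell!$ times the number of $\ell$-hypercliques in $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Vertices.} For $v\in B_j$, put $n_v=\lceil n^{\alpha(v)/\alpha(B_j)}\rceil$. For all other $v\in V(H)$, put $n_v=1$. Then
\[n_v\le n,\qquad n_v\le2n^{h\alpha(v)},\qquad n\le\prod_{v\in B_j}n_v\le2^{|B_j|}n .\]
The host has $n_v$ vertices of \emph{colour} $v$. For $Y\subseteq V(H)$, a \emph{$Y$-transversal} consists of one vertex of each colour in $Y$. For each $j$, choose $n$ distinct $B_j$-transversals and regard them as codes for the vertices of $F$.

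\emph{Proper edges.} For each $e\in E(H)$, add all $e$-transversals as edges. There are at most $2^{|e|}n^{h\alpha(e)}\le2^{|e|}n^h$ of them.

\emph{Blockers.} For distinct $j_1,\dots,j_h$, let $Q=B_{j_1}\cup\dots\cup B_{j_h}$. Add each $Q$-transversal as an edge, unless its $h$ parts are codes of vertices that form an edge of $F$. This adds at most $2^{|Q|}n^h$ edges. Since $\alpha(Q)>1$, the set $Q$ is not an edge of $H$. So no blocker is a proper edge.

Let $X$ be a $V(H)$-transversal. The proper edges inside $X$ form a copy of $H$. Comparing numbers of edges shows that $G\langle X\rangle\cong H$ if and only if $X$ contains no blocker. This holds exactly when the $\ell$ parts of $X$ are codes of an ordered $\ell$-hyperclique of $F$. The colours outside $\bigcup_jB_j$ have one vertex each. Hence the transversals that are induced copies correspond bijectively to ordered $\ell$-hypercliques.

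\emph{Excluding repeated colours.} In a hypergraph with at least four vertices, call a pair of vertices \emph{full} if every set of four vertices containing it is an edge. Call it \emph{empty} if no such set is an edge. Any two pairs lie in a common set of four vertices. So $H$ cannot have both a full pair and an empty pair.

Suppose that $H$ has no empty pair. Then we add nothing. No edge of $G$ contains two vertices of the same colour, so two such vertices of a set $X$ form an empty pair in $G\langle X\rangle$. Thus $X$ is not an induced copy of $H$.

Otherwise $H$ has no full pair. In this case we add as edges all sets of four vertices in which some colour is repeated. There are at most $(|V(H)|\,n)^4$ such sets, and none lies inside a transversal. If $|X|=|V(H)|$ and $X$ contains two vertices of the same colour, these now form a full pair in $G\langle X\rangle$. Again $X$ is not an induced copy.

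In both cases every induced copy has $|V(H)|$ vertices of distinct colours, so it is a $V(H)$-transversal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
The upper bound is Lemma~\ref{lem:list}. Write $\rho=\rho^*(H)$.

For (1), take an optimal rational fractional independent set. Let each vertex of weight greater than $1/2$ form a group on its own. Collect the remaining vertices greedily into groups of weight in $(1/2,1]$. At most weight $1/2$ is left over, so there are at least $\lceil\rho-1/2\rceil\ge\lfloor\rho\rfloor$ groups. Thus $H$ has a $(2,\lfloor\rho\rfloor)$-system, and Lemma~\ref{lem:pattern} gives $\kappa_2(\lfloor\rho\rfloor)\le4\,\mathsf e(H)$.

For (2), we may assume $\rho>1$ and $\varepsilon<1$. Choose $h\ge4$ large enough that the hypothesis applies with $\varepsilon/2$, and that $\ell=\lceil h\rho\rceil-1$ satisfies $\ell>h$ and $\ell\ge(1-\varepsilon/2)h\rho$. Since $\ell/h<\rho$, there is a $t\ge4$ with $\ell(1/h+1/t)\le\rho$.

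Spread an optimal fractional independent set of $H_\hh$ evenly over the regions of $H$. Every vertex then has weight at most $1/t$. Greedy grouping yields $\ell$ groups, each of weight in $(1/h,1/h+1/t]$. By Lemma~\ref{lem:pattern},
\[\mathsf e(H)\ge\frac{\kappa_h(\ell)}{h}\ge(1-\varepsilon/2)^2\rho\ge(1-\varepsilon)\rho.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
The bounded case is Lemma~\ref{lem:list}. In the unbounded case, given $\ell\ge2$, search for $H\in\mathcal H$ with $\rho^*(H)\ge\max\{\ell,4\}$. It has at least four vertices and a $(2,\ell)$-system. Lemma~\ref{lem:pattern} is then a parameterised reduction from $\textsc{Clique}$ that multiplies the number of solutions by $\ell!$.

The bounds on the exponent follow from Theorem~\ref{thm:patterns}(1) and Lemma~\ref{lem:list}, because a multiplicative approximation decides whether the count is zero. For randomised approximation, the hypothesis must be assumed for randomised algorithms.
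\end{proof}

\section{Motifs in Hypergraphs of Unbounded Rank}\label{sec:unbounded}

\subsection{Trimmed Subhypergraphs}

A \emph{trimmed copy} of a pattern $P$ in a hypergraph $G'$ is a pair $(X,E')$ isomorphic to $P$, where $X\subseteq V(G')$ and $E'\subseteq\{e\cap X:e\in E(G')\}$.

The dual $G^*$ of $G$ has vertex set $E(G)$ and an edge $\{e:u\in e\}$ for every $u\in V(G)$. Region $J$ of $(e_1,\dots,e_k)$ is non-empty exactly when some edge of $G^*$ meets $\{e_1,\dots,e_k\}$ in $\{e_i:i\in J\}$. Hence, for $P=([k],\supp(\hh))$, the number $\Mplus(\hh\to G)$ is $|\mathsf{Aut}(P)|$ times the number of trimmed copies of $P$ in $G^*$. The reduction to $\#k\text{-}\mathrm{OV}$ below also works when $G$ has repeated edges. Theorem~\ref{thm:trimmed} therefore applies to trimmed copies of every pattern with $k\ge2$ vertices and at least one edge.

For a family $S$ of non-empty subsets of $[k]$, let $Z_S(G)$ count the tuples in $E(G)^k$ in which all regions from $S$ are empty.

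\begin{lemma}\label{lem:toOV}
The number $Z_S(G)$ is the answer to an instance of $\#k\text{-}\mathrm{OV}$ with lists of length at most $|E(G)|$ and dimension at most $2^k|V(G)|$. This remains true if the tuples must be constant on the blocks of a given partition of $[k]$.
\end{lemma}

\begin{proof}
Put $a_i(e)=\{(u,J)\in V(G)\times S:\ u\in e\Leftrightarrow i\in J\}$. A pair $(u,J)$ lies in $\bigcap_ia_i(e_i)$ exactly when $u$ lies in region $J$. So we let the $i$-th list consist of the sets $a_i(e)$.

For a partition, use one list per block $I$, consisting of the sets $\bigcap_{i\in I}a_i(e)$. Pad the instance with lists whose only member is the whole universe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trimmed}]
Inclusion--exclusion over the subsets of $\supp(\hh)$ removes the non-emptiness conditions. M\"obius inversion over the partitions of $[k]$ removes the distinctness condition. Together with Lemma~\ref{lem:toOV}, this reduces $\Mplus(\hh\to G)$ to a number of instances of $\#k\text{-}\mathrm{OV}$ that depends only on $k$.

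Conversely, let $A_1,\dots,A_k$ be lists of subsets of $U$. We may assume that no list has repetitions. To ensure this, give each list $\lceil\log_2n\rceil$ new elements that record the position in that list and occur in no other list. Since $k\ge2$, this does not change any intersection.

Fix $J\in\supp(\hh)$. Introduce a marker $z_K$ for every non-empty $K\subseteq[k]$ with $K\ne J$. For $a\in A_i$, create the following edge of \emph{colour} $i$:
\[\{z_K:i\in K\}\ \cup\ \begin{cases}a&\text{if }i\in J,\\ U\setminus a&\text{if }i\notin J.\end{cases}\]
These edges are non-empty because $k\ge2$. Edges of different colours $i$ and $i'$ are distinct, because at least one of the markers $z_{\{i\}}$ and $z_{\{i'\}}$ exists.

Choose one edge of each colour and order them by colour. All regions other than $J$ are non-empty. Region $J$ equals $\bigcap_ia_i$, where $a_i\in A_i$ is the set behind the edge of colour $i$.

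Let $N$ be the number of choices with $\bigcap_ia_i\ne\emptyset$. Let $p\ge1$ be the number of permutations $\pi$ of $[k]$ with $J\in\pi(\supp(\hh))$. Among the tuples counted by $\Mplus$, the number that use all colours is
\[pN+(k!-p)\prod_i|A_i|.\]
Inclusion--exclusion over deleted colours computes this number with $2^k$ queries. This gives $N$, and hence the number of choices with empty intersection.

The hosts have at most $kn$ edges and at most $d+k\lceil\log_2n\rceil+2^k$ vertices. The lower bound under the $k$-OV Hypothesis follows. An infinite class contains vectors of arbitrarily large order, and $\#k\text{-}\mathrm{OV}$ can be padded to any larger order. This gives $\#\W2$-equivalence.
\end{proof}

\subsection{The Role of the VC Dimension}

The \emph{VC dimension} of a motif $\hh$ is that of the set family $\supp(\hh)\cup\{\emptyset\}$. For $I\subseteq[k]$, the restriction of $\hh$ to $I$ has support $\{J\cap I:J\in\supp(\hh)\}\setminus\{\emptyset\}$. A class is \emph{hereditary} if it contains every restriction of a member that is itself a motif.

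We identify subsets of $[k]$ with points of $\{0,1\}^k$. The next lemma is a consequence of the well-known polynomial proof of the Sauer--Shelah lemma; see~\cite{MR}.

\begin{lemma}\label{lem:poly}
Let $R\subseteq\{0,1\}^k$ have VC dimension at most $d$. One can compute a multilinear integer polynomial $P$ of degree at most $2d+2$ that is non-negative on $\{0,1\}^k$ and vanishes there exactly on $R$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_r$ be integer polynomials that span the space of multilinear polynomials of degree at most $d+1$ vanishing on $R$. Let $R'\supseteq R$ be their common zero set in $\{0,1\}^k$.

For each $I\subseteq[k]$ with $|I|=d+1$, some pattern on $I$ does not occur in $R$. The indicator polynomial of this pattern vanishes on $R$, and hence on $R'$. Its only monomial of degree $d+1$ is $\pm\prod_{i\in I}x_i$. Using these relations repeatedly, every function on $R'$ can be written as a multilinear polynomial of degree at most $d$.

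Suppose that $y\in R'\setminus R$. The indicator function of $y$ on $R'$ is then a polynomial of degree at most $d$ that vanishes on $R$ but not at $y$. This contradicts $y\in R'$. So $R'=R$, and we take $P$ to be the multilinearisation of $\sum_jp_j^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Let $S_0$ be the family of non-empty subsets of $[k]$ outside $\supp(\hh)$. Let $\sigma$ be the number of permutations of $[k]$ that preserve $\supp(\hh)$. A tuple whose non-empty regions are exactly $\supp(\hh)$ has distinct entries, since $\hh$ is a motif. Therefore
\begin{equation}\label{eq:ie}
\sigma\cdot\#\mathcal M(\hh\to G)=\sum_{S\subseteq\supp(\hh)}(-1)^{|S|}Z_{S\cup S_0}(G).
\end{equation}

Suppose that $\mathfrak C$ has VC dimension at most $d$, and fix a term of~\eqref{eq:ie}. It counts the tuples in which the incidence vector of every vertex lies in $R=(\supp(\hh)\setminus S)\cup\{\emptyset\}$. Let $P=\sum_Ic_I\prod_{i\in I}x_i$ be the polynomial given by Lemma~\ref{lem:poly}. Sum $P$ over the incidence vectors of all vertices. Since $P$ is non-negative, a tuple is counted exactly when
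\[\sum_{|I|\le2d+2}c_I\,\Big|\bigcap_{i\in I}e_i\Big|=0,\]
where the empty intersection is $V(G)$.

List the sets $I$ of size at most $2d+2$ as $I_1,\dots,I_M$. Introduce variables $s_0,\dots,s_M$ for the partial sums, with $s_0=s_M=0$, and impose the constraints
\[s_j=s_{j-1}+c_{I_j}\Big|\bigcap_{i\in I_j}e_i\Big|\qquad(j\in[M]).\]
The partial sums are bounded in absolute value by $f(k)|V(G)|$ for a computable $f$. Each constraint thus has $f(k)\cdot\|G\|^{O(d)}$ satisfying assignments.

Form a graph with one vertex for each satisfying assignment of each constraint. Join two assignments of different constraints if they agree on their common variables. The $M$-cliques of this graph correspond bijectively to the tuples being counted. This is a parameterised reduction to $\#\textsc{Clique}$.

Now suppose that $\mathfrak C$ is hereditary and has unbounded VC dimension. Restricting to shattered sets shows that $\mathfrak C$ contains the all-ones motif of every order. For these motifs we have $\Mplus(\hh\to G)=k!\cdot\#\mathcal M(\hh\to G)$, so Theorem~\ref{thm:trimmed} gives $\#\W2$-hardness. The converse reduction follows from~\eqref{eq:ie} and Lemma~\ref{lem:toOV}.
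\end{proof}

\end{document}
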